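\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\Wmin}{\overline{W}}
\newcommand{\Wc}{\overline{W}^{\rm c}}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}

\title[Thin strips in single-slip plasticity]{A short proof of the thin-strip limit in single-slip crystal plasticity with rigid elasticity}
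\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Engl, Kr\"omer and Kru\v{z}\'ik on the 2d-1d $\Gamma$-limit of an elastically rigid crystal with one slip system. The difficulty is to bend a thin strip while its deformation gradient remains a rotated shear. We show that any two rotated shears are joined by six rank-one jumps whose interfaces cross the strip. Placing these interfaces one after another gives admissible deformations whose energy is known exactly. The construction is the same for all slip directions and needs no formula for the limit density.
\end{abstract}

\maketitle

\section{Introduction}

In finite crystal plasticity, the gradient of a deformation $v$ is written as a product $\nabla v=F_{\rm el}F_{\rm pl}$ of an elastic and a plastic factor \cite{Kro60,Lee69}. If only one slip system is active, with slip direction $s$ and slip-plane normal $m$, then $F_{\rm pl}=\Id+\gamma s\otimes m$ for a scalar slip $\gamma$. A time step of the evolution can be posed as a minimization problem \cite{CHM02}. Under the idealization of rigid elasticity, $F_{\rm el}$ must be a rotation, and the minimization becomes subject to a nonconvex differential inclusion; see \cite{CoT05} for its relaxation and \cite{CDK11} for its approximation by models with large elastic constants.

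Engl, Kr\"omer and Kru\v{z}\'ik \cite{EKK24} determined the $\Gamma$-limit of this model on planar strips of vanishing thickness. Despite the constraint, the limit density is obtained by the same rule as for elastic strings \cite{ABP91}: one minimizes over the transverse derivative and then convexifies. Nearly all of the work lies in the upper bound. Their proof, the only one known to us, builds wedges that bend the strip by a small angle, separately for $s=\pm e_1$ and $s=\pm e_2$. The wedges are transferred to other slip directions by cutting out a rotated substrip, iterated to reach large angles, and combined with a further construction that changes the slip \cite[Lemmas 2.3--2.8]{EKK24}. An explicit formula for the limit density is then used to approximate general deformations, with $s=\pm e_1$ again a separate case.

In this article, we replace these constructions by one statement about matrices, Lemma~\ref{lem:chain}. The point is that finitely many straight interfaces which cross the midline at distinct points do not meet inside a sufficiently thin strip, whatever their slopes. It therefore suffices to join any two admissible matrices by rank-one jumps with non-horizontal interfaces. Neither the size of the jumps nor the slopes need to be controlled.

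The jumps that we use are the usual kinks, see \cite[Lemma 3.1]{ChK17} and \cite{Ina19}. The idea that three kinks produce a net rotation is taken from \cite[Lemma 2.6]{EKK24}, where the slips $0,r,-r,0$ are arranged around a boundary point for $s=\pm e_1$. Our contribution is to pull the interfaces apart and to let the slips be $\gamma,r,c-r,0$, which handles every slip direction, initial slip and angle at once. Compactness and the lower bound are standard, and are proved as in \cite{EKK24}. Only textbook facts are used without proof.

\subsection{Setup and main result}

Fix $L>0$ and a unit vector $s\in\R^2$, and let $m=(-s_2,s_1)$. The admissible gradients are the rotated shears
\begin{align*}
\Mcal_s=\{R(\Id+\gamma s\otimes m):R\in\SO(2),\ \gamma\in\R\}=\{F\in\R^{2\times2}:\det F=1,\ |Fs|=1\},
\end{align*}
and the energy density is
\begin{align}\label{density}
W(F)=\begin{cases}|Fm|^2-1=|F|^2-2&\text{if }F\in\Mcal_s,\\ \infty&\text{otherwise.}\end{cases}
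\end{align}
Let $\Omega_h=(0,L)\times(-h,h)$ for $h>0$, and $\Omega=\Omega_1$. A deformation $v$ of $\Omega_h$ corresponds to the map $u(x)=v(x_1,hx_2)$ on $\Omega$. With $\nabla^hu=(\partial_1u|\frac1h\partial_2u)$, its rescaled energy is
\begin{align}\label{energy}
\Ical_h(u)=\int_\Omega W(\nabla^hu)\dd x=\frac1h\int_{\Omega_h}W(\nabla v)\dd y,\qquad u\in W^{1,2}(\Omega;\R^2).
\end{align}
We identify $\Acal=\{u\in W^{1,2}(\Omega;\R^2):\partial_2u=0\}$ with $W^{1,2}((0,L);\R^2)$, and denote by $\Wc$ the convex envelope of
\begin{align*}
\Wmin(\xi)=\min_{d\in\R^2}W(\xi|d)\in[0,\infty],\qquad\xi\in\R^2.
\end{align*}
The minimum exists because $W$ is lower semicontinuous and coercive.

\begin{theorem}[{\cite[Theorem 1.1]{EKK24}}]\label{theo:main}
As $h\to0$, the functionals $\Ical_h$ $\Gamma$-converge in the weak topology of $W^{1,2}(\Omega;\R^2)$ to
\begin{align*}
\Ical(u)=\begin{cases}2\displaystyle\int_0^L\Wc(u')\dd x_1&\text{if }u\in\Acal,\\ \infty&\text{otherwise.}\end{cases}
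\end{align*}
That is, $u_h\weakly u$ implies $\liminf_{h\to0}\Ical_h(u_h)\geq\Ical(u)$, and for every $u$ there are $u_h\weakly u$ with $\limsup_{h\to0}\Ical_h(u_h)\leq\Ical(u)$.

Furthermore, if $\int_\Omega u_h\dd x=0$ and $\sup_h\Ical_h(u_h)<\infty$ along a sequence $h\to0$, then a subsequence of $(u_h)_h$ converges weakly in $W^{1,2}(\Omega;\R^2)$ to some $u\in\Acal$. For $s=\pm e_1$, this limit obeys $|u'|\leq1$ a.e.~in $(0,L)$.
\end{theorem}

\begin{remark}
a) A formula for $\Wc$ can be found in \cite[Lemma 2.1]{EKK24}. It plays no role here.

b) The proof applies to any lower semicontinuous $W:\R^{2\times2}\to[0,\infty]$ that is finite exactly on $\Mcal_s$ and satisfies $|F|^2\leq C(1+W(F))$. For instance, the density \eqref{density}, which equals $\gamma^2$ on $\Mcal_s$, may be supplemented by a dissipative term $|\gamma|$.
\end{remark}

Section~\ref{sec:preliminaries} recalls two elementary facts and provides the two building blocks for the upper bound. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}.

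\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean and Frobenius norms and for the length of an interval, and $z_+=\max\{z,0\}$. With $R_\theta$ the counterclockwise rotation by $\theta$, we set
\begin{align*}
M(\theta,\gamma)=R_\theta(\Id+\gamma s\otimes m).
\end{align*}
Two matrices $F,F'\in\Mcal_s$ are \emph{adjacent} if $Fa=F'a$ for some $a\in\R^2$ with $a_2\neq0$. This relation is reflexive and symmetric. Scaling $a$ to the form $(-p,1)$ shows that it is equivalent to
\begin{align}\label{adjacent}
F'-F=b\otimes(e_1+pe_2)\quad\text{for some }b\in\R^2,\ p\in\R.
\end{align}
A \emph{chain} of length $N$ from $F_0$ to $F_N$ is a sequence $F_0,\ldots,F_N\in\Mcal_s$ in which consecutive matrices are adjacent. A \emph{step function} on $(0,L)$ is constant on each interval of a finite partition.

\subsection{Two basic observations}

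The convex envelope $f^{\rm c}$ of $f:\R^2\to[0,\infty]$ is the supremum of the affine functions below $f$. It is nonnegative, convex and lower semicontinuous. By the separation theorem, its epigraph is the closed convex hull of the epigraph of $f$ \cite[Chapter I, Proposition 3.2]{EkT76}. The epigraph of $\Wmin$ is $\{(Fe_1,z):F\in\Mcal_s,\ z\geq W(F)\}$. Hence, if $\Wc(\xi)<\infty$ and $\delta>0$, there are finitely many $F_i\in\Mcal_s$ and $\lambda_i>0$ with $\sum_i\lambda_i=1$ such that
\begin{align}\label{convex}
\Big|\sum_i\lambda_iF_ie_1-\xi\Big|<\delta\qand\sum_i\lambda_iW(F_i)<\Wc(\xi)+\delta.
\end{align}

The second observation is the kink relation, cf.~\cite[Lemma 3.1]{ChK17}.

\begin{lemma}[One kink]\label{lem:kink}
Let $\theta,\gamma,\gamma'\in\R$ with $(\gamma+\gamma')s_2\neq2s_1$. Then $M(\theta,\gamma)$ is adjacent to $M\big(\theta+2\arctan\frac{\gamma'-\gamma}{2},\gamma'\big)$.
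\end{lemma}

\begin{proof}
Let $a=m-\frac{\gamma+\gamma'}{2}s$ and $\tau=\frac{\gamma'-\gamma}{2}$. Then $a_2=s_1-\frac{\gamma+\gamma'}{2}s_2\neq0$, and
\begin{align*}
M(0,\gamma)a&=m-\tau s=\sqrt{1+\tau^2}\,R_{\arctan\tau}m,\\
M(0,\gamma')a&=m+\tau s=\sqrt{1+\tau^2}\,R_{-\arctan\tau}m.
\end{align*}
Thus $M(\theta,\gamma)a=M(\theta+2\arctan\tau,\gamma')a$.
\end{proof}

Since $s\neq0$, the hypothesis of Lemma~\ref{lem:kink} excludes at most one value of the sum $\gamma+\gamma'$.

\subsection{Building blocks for recovery sequences}

The following lemma is the core of the proof.

\begin{lemma}[Joining rotated shears]\label{lem:chain}
Any two matrices in $\Mcal_s$ are joined by a chain of length six.
\end{lemma}

\begin{proof}
We show that each $F=M(\theta,\gamma)$ is joined to all but finitely many rotations by chains of length three. Any two matrices in $\Mcal_s$ are then joined to a common rotation, and the claim follows by symmetry.

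Fix $c\in\R$ with $cs_2\neq2s_1$. For $r\in\R$, let the slip run through the values
\begin{align*}
\gamma,\quad r,\quad c-r,\quad0.
\end{align*}
The sums of consecutive values are $\gamma+r$, $c$ and $c-r$. Hence, for all but at most two $r$, Lemma~\ref{lem:kink} applies three times and gives a chain from $F$ to the rotation $R_{\theta+\varphi(r)}$, where
\begin{align*}
\varphi(r)=2\arctan\frac{r-\gamma}{2}+2\arctan\frac{c-2r}{2}+2\arctan\frac{r-c}{2}.
\end{align*}
The function $\varphi$ is continuous on $\R$ and tends to $\pm(\pi-\pi+\pi)=\pm\pi$ as $r\to\pm\infty$. It therefore takes every value in $(-\pi,\pi)$, so that at most three rotations are missed.
\end{proof}

Next, we turn a chain into a deformation of the strip, see Figure~\ref{fig:chain}.

\begin{lemma}[Thickening]\label{lem:thicken}
Let $G:(0,L)\to\Mcal_s$ be a step function whose successive values form a chain. Then there is a Lipschitz map $v:\R^2\to\R^2$ such that
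\begin{align*}
v(y_1,0)=\int_0^{y_1}Ge_1\dd t\qand\frac1h\int_{\Omega_h}W(\nabla v)\dd y=2\int_0^LW(G)\dd t
\end{align*}
for all $y_1\in[0,L]$ and all sufficiently small $h>0$.
\end{lemma}

\begin{proof}
Let $G=F_j$ on $(t_j,t_{j+1})$, where $0=t_0<\ldots<t_{N+1}=L$. By \eqref{adjacent}, we can write $F_j-F_{j-1}=b_j\otimes(e_1+p_je_2)$ for $j=1,\ldots,N$. Define
\begin{align*}
v(y)=F_0y+\sum_{j=1}^N(y_1+p_jy_2-t_j)_+\,b_j,
\end{align*}
and put $p_0=p_{N+1}=0$. For small $h$ and $|y_2|\leq h$, the numbers $t_j-p_jy_2$ increase strictly with $j$. The trapezoids
\begin{align*}
T_j=\{y\in\R^2:|y_2|<h,\ t_j-p_jy_2<y_1<t_{j+1}-p_{j+1}y_2\},\qquad j=0,\ldots,N,
\end{align*}
then partition $\Omega_h$ up to a null set, and $T_j$ has area $2h(t_{j+1}-t_j)$. On $T_j$, exactly the first $j$ positive parts are nonzero, so the gradient telescopes to $\nabla v=F_j$. Together with $v(0)=0$, this gives both identities.
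\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[fill=cyan!30] (0,-.25)--(1.75,-.25)--(1.25,.25)--(0,.25)--cycle;
\draw[fill=green!30] (1.75,-.25)--(3,-.25)--(3,.25)--(1.25,.25)--cycle;
\draw[fill=yellow!50] (3,-.25)--(4.25,-.25)--(4.75,.25)--(3,.25)--cycle;
\draw[fill=orange!40] (4.25,-.25)--(6,-.25)--(6,.25)--(4.75,.25)--cycle;
\node at (.7,0) {\small $T_0$};
\node at (2.3,0) {\small $T_1$};
\node at (3.7,0) {\small $T_2$};
\node at (5.3,0) {\small $T_3$};
\draw[->] (6.4,.1) to[out=30,in=150] node[above] {$v$} (7.6,.1);
\begin{scope}[shift={(7.8,-.8)}]
\draw[fill=cyan!30] (0,-.25)--(1.75,-.25)--(1.25,.25)--(0,.25)--cycle;
\draw[fill=green!30] (1.75,-.25)--(1.75,1)--(1.25,2)--(1.25,.25)--cycle;
\draw[fill=yellow!50] (1.75,1)--(2.75,.25)--(2.65,.95)--(1.25,2)--cycle;
\draw[fill=orange!40] (2.75,.25)--(3.8,1.65)--(3.4,1.95)--(2.65,.95)--cycle;
\end{scope}
\end{tikzpicture}
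\caption{The map $v$ of Lemma~\ref{lem:thicken} for $s=e_1$ and three kinks with slips $0,2,-2,0$. Both end pieces are unsheared, but one is rotated relative to the other.}\label{fig:chain}
\end{figure}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\textit{Step 1: Compactness.} By \eqref{density}, every $u_h\in W^{1,2}(\Omega;\R^2)$ satisfies
\begin{align}\label{coercive}
\int_\Omega|\partial_1u_h|^2+\frac{1}{h^2}|\partial_2u_h|^2\dd x\leq\Ical_h(u_h)+4L.
\end{align}
If the energies are bounded, then $(\nabla u_h)_h$ is bounded in $L^2$ and $\partial_2u_h\to0$ in $L^2$. If the mean values also vanish, Poincar\'e's inequality yields a subsequence with $u_h\weakly u\in\Acal$. For $s=\pm e_1$, the constraint gives $|\partial_1u_h|=1$ a.e. The set $\{g\in L^2(\Omega;\R^2):|g|\leq1\text{ a.e.}\}$ is convex and closed, hence weakly closed, and so $|u'|\leq1$ a.e.

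\medskip

\textit{Step 2: Lower bound.} Let $u_h\weakly u$. We may assume that $\liminf_{h\to0}\Ical_h(u_h)<\infty$, in which case $u\in\Acal$ by \eqref{coercive}. The functional $g\mapsto\int_\Omega\Wc(g)\dd x$ on $L^2(\Omega;\R^2)$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous, and
\begin{align*}
\liminf_{h\to0}\Ical_h(u_h)\geq\liminf_{h\to0}\int_\Omega\Wc(\partial_1u_h)\dd x\geq\int_\Omega\Wc(\partial_1u)\dd x=\Ical(u).
\end{align*}

\medskip

\textit{Step 3: Upper bound.} If $\Ical(u)=\infty$, take $u_h=u$. From now on, let $u\in\Acal$ with $\Ical(u)<\infty$.

\smallskip

\textit{Step 3a: Approximation on the midline.} Given $n\in\N$, divide $(0,L)$ into $n$ intervals $J$ of equal length, and let $\xi_J$ be the mean of $u'$ over $J$. Jensen's inequality gives $|J|\Wc(\xi_J)\leq\int_J\Wc(u')\dd t<\infty$. Apply \eqref{convex} with $\xi=\xi_J$ and $\delta=1/n$, split $J$ into intervals of lengths $\lambda_i|J|$, and assign the value $F_i$ to the $i$th of them. This defines a step function $G_n:(0,L)\to\Mcal_s$ such that, for every $J$,
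\begin{align}\label{step}
\Big|\int_J(G_ne_1-u')\dd t\Big|<\frac{|J|}{n}\qand\int_JW(G_n)\dd t<\int_J\Wc(u')\dd t+\frac{|J|}{n}.
\end{align}

At each jump of $G_n$, Lemma~\ref{lem:chain} provides a chain from the value on the left to the value on the right. Redefine $G_n$ on five consecutive intervals of small length $\eta$ immediately after the jump, so that it runs through the five intermediate matrices of this chain. There are finitely many matrices involved, all of finite energy and independent of $\eta$. Hence, for fixed $n$, the left-hand sides in \eqref{step} change by $O(\eta)$, and the strict inequalities persist for small $\eta$. We may thus assume that the successive values of $G_n$ form a chain.

Set $w_n(x_1)=u(0)+\int_0^{x_1}G_ne_1\dd t$. Since $|w_n'|^2\leq W(G_n)+2$, the second inequality in \eqref{step} shows that $(w_n')_n$ is bounded in $L^2$. The first shows that $|w_n-u|\leq L/n$ at the endpoints of every $J$. By the Cauchy--Schwarz inequality on each $J$,
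\begin{align}\label{uniform}
\|w_n-u\|_{L^\infty(0,L)}\leq\frac Ln+\sqrt{\frac Ln}\,\|w_n'-u'\|_{L^2(0,L)}\to0\quad\text{as }n\to\infty.
\end{align}

\smallskip

\textit{Step 3b: The recovery sequence.} Let $v_n$ be the Lipschitz map that Lemma~\ref{lem:thicken} associates with $G_n$, and put $u_{n,h}(x)=u(0)+v_n(x_1,hx_2)$. By that lemma, \eqref{energy} and \eqref{step}, there is $h_n>0$ such that, for all $0<h\leq h_n$,
\begin{align*}
\|u_{n,h}-w_n\|_{L^\infty(\Omega)}\leq\frac1n\qand\Ical_h(u_{n,h})=2\int_0^LW(G_n)\dd t\leq\Ical(u)+\frac{2L}{n}.
\end{align*}
Choose the $h_n$ strictly decreasing to zero, and let $u_h=u_{n,h}$ for $h_{n+1}<h\leq h_n$. Then $\limsup_{h\to0}\Ical_h(u_h)\leq\Ical(u)$, and $u_h\to u$ uniformly by \eqref{uniform}. Finally, \eqref{coercive} bounds $(\nabla u_h)_h$ in $L^2$, so that $u_h\weakly u$ in $W^{1,2}(\Omega;\R^2)$.
\end{proof}

\end{document}
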